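\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\begin{document}

\title{Finite $p$-Groups Without Small Faithful Modules}
\author{Claude}
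\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An element of a group of order $p^n$ can be stored in about $n\log_2 p$ bits. We ask whether every such group is a matrix group, over some finite ring, whose elements take only polynomially more space. This is the finite form of the problem of a polynomial bound in Ado's theorem, and we show that the answer is negative for every prime $p$. We construct groups of order $p^n$ such that every abelian group on which they act faithfully needs at least $\exp(n^{1/4-o(1)})$ generators. They are quotients of small matrix groups over $\ZZ/p^N$. For groups of class at most $c$, with $112\leq c<p$ and $n\geq c^8$, we show that the number of generators needed in the worst case is $n^{\Theta(c)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Nilpotent groups and Lie algebras are often studied through their faithful linear representations. The classical constructions, which go back to Birkhoff (see \cite{birkhoff}), truncate an enveloping algebra or a group ring, and the matrices they produce can be exponentially large. It is a long-standing problem to decide how much of this is necessary. For Lie algebras this is the quantitative Ado problem (see \cite{burde}). For torsion-free nilpotent groups, Gul and Wei{\ss} ask whether polynomial size is always enough (\cite{gulweiss}, \S 7). Myasnikov and Roman'kov point out the need, in cryptography, for groups whose faithful representations are all prohibitively large (see \cite{MR}).

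We study this problem for finite $p$-groups. Over fields there are easy obstructions, but they disappear once rings of coefficients are allowed.

\begin{example}
\label{example-fields}
A cyclic group of order $p^e$ needs degree greater than $p^{e-1}$ over a field of characteristic $p$ (cf.\ \cite{janusz}). The Heisenberg group of order $p^{1+2m}$ needs degree at least $p^m$ over a field of any other characteristic. Hence their product has no small faithful representation over any field.

However, the first group is a subgroup of $\GL_2(\ZZ/p^e)$ and the second is a subgroup of $\GL_{m+2}(\FF_p)$. The product therefore acts faithfully on a finite abelian group with $m+4$ generators.
\end{example}

We will use an invariant that allows all of these coefficients at once.

\begin{defi}
A \emph{$G$-module of size $d$} is a module $M$ over a principal ideal domain $D$, generated by at most $d$ elements, together with a $D$-linear action of $G$. Fields count as principal ideal domains. The \emph{linear degree} $\delta(G)$ of a finite group $G$ is the least size of a faithful $G$-module, taken over all $D$.
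\end{defi}

\begin{rem}
If $G\leq \GL_m(F)$ for a field $F$, then $\delta(G)\leq m$. If $G\leq\GL_m(R)$ for a finite ring $R$, commutative or not, then $G$ acts faithfully on the abelian group $R^m$, so
\begin{align*}
\delta(G)\leq m\log_2|R|.
\end{align*}
Thus $\delta(G)$ is a lower bound for the number of bits in a single column of any such matrix representation.
\end{rem}

The question is whether $\delta(G)$ is bounded by a polynomial in $\log|G|$ as $G$ ranges over finite $p$-groups. Our main result is that it is not, even for $p=2$, and that no quasi-polynomial bound holds either.

\begin{theorem}
\label{theorem-main}
There are absolute constants $\varepsilon>0$ and $n_0$ such that, for every prime $p$ and every $n\geq n_0$, some group $G$ of order $p^n$ satisfies
\begin{align*}
\delta(G)\geq \exp\left(\frac{\varepsilon\, n^{1/4}}{\sqrt{\log n}}\right).
\end{align*}
\end{theorem}

Our groups are quotients of small matrix groups, so passing to a quotient can increase the linear degree superpolynomially.

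\begin{theorem}
\label{theorem-quotient}
There are absolute constants $\varepsilon>0$ and $m_0$ such that the following holds. For every prime $p$ and every $m\geq m_0$, there are an integer $N\leq m$ and a $p$-subgroup of $\GL_m(\ZZ/p^N)$ with a quotient $G$ satisfying
\begin{align*}
\delta(G)\geq\exp\left(\varepsilon\sqrt{m/\log m}\right).
\end{align*}
\end{theorem}

\begin{rem}
For permutation degrees, Neumann found quotients with an exponential increase, and Holt and Walton proved an exponential upper bound (see \cite{neumann} and \cite{holtwalton}). The corresponding question for complex representations is studied by Moret\'o in \cite{moreto}. Neumann's quotients are the Heisenberg groups of Example~\ref{example-fields} with $p=2$, so their linear degree is small.
\end{rem}

When the nilpotency class is prescribed, our lower bound matches the classical construction up to a constant in the exponent.

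\begin{theorem}
\label{theorem-class}
Let $\delta_p(n,c)$ be the largest linear degree of a group of order $p^n$ and class at most $c$. If $p>c\geq112$ and $n\geq c^8$, then
\begin{align*}
n^{c/700}\leq \delta_p(n,c)\leq 2n^c.
\end{align*}
\end{theorem}

The groups are finite $p$-adic truncations of the central extension of a loop group. We isolate a central element $z$ of large order and write it in two ways. First, it is the commutator of many pairs of elements that commute with the other pairs. This forces it to act unipotently, with small nilpotence index, on every small module, and the same holds for suitable elementary matrices. Second, every power $z^m$ is a word of length eight in those elementary matrices, whose exponents are Laurent polynomials in $u^m$ for a fixed integer $u$. On a small module, $z^m$ is therefore both a polynomial in $m$ and a Laurent polynomial in $u^m$. Comparing the two bounds the order of $z$ on that module.

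\begin{rem}
Several ingredients are classical. The construction of the central extension by Toeplitz operators is that of (\cite{pressleysegal}, \S 6.6). The commutator formula in Lemma~\ref{lemma-commutator} is the simplest case of the determinant formula of Helton and Howe (see \cite{heltonhowe}), and the matrix identity in Lemma~\ref{lemma-word} is the one behind the Dennis--Stein symbols (see \cite{dennisstein}). The idea of using commutator relations to make elementary matrices act unipotently, and hence polynomially, is familiar from the work of Steinberg and of Kassabov and Sapir (see \cite{steinberg} and \cite{kassabovsapir}). We need a version in which the nilpotence index is logarithmic in the size of the module and all $p$-adic losses are controlled.
\end{rem}

\begin{rem}
We do not determine the growth of the linear degree when the class is unrestricted, and we do not claim that the exponent $1/4$ is optimal. We make no claim about torsion-free groups or about Lie algebras over fields.
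\end{rem}

The paper is organised as follows:
\begin{itemize}
\item In Section~\ref{section-basic} we prove three general lemmas about unipotent operators.
\item In Section~\ref{section-toeplitz} we construct the groups and obtain the two expressions for their central elements.
\item In Section~\ref{section-bounds} we prove the lower bound and deduce the three theorems.
\end{itemize}
The lower bounds are self-contained, and the facts about determinants that they use are recalled in the appendix. The upper bound in Theorem~\ref{theorem-class} uses a theorem of Sjogren.

\section{Basic properties of unipotent operators}
\label{section-basic}

Throughout, $p$ is a prime, $\nu$ is the $p$-adic valuation on $\QQ$, and $\Zp$ is the localisation of $\ZZ$ at $(p)$. We write $[a,b]=aba^{-1}b^{-1}$. If a group element $g$ has $p$-power order, then $g^y$ is defined for all $y\in\Zp$.

\subsection{Heisenberg configurations}

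We first give a criterion for a product of operators to vanish on all small modules.

\begin{defi}
Let $k,h\geq1$. A \emph{Heisenberg configuration of type $(k,h)$} in a group $G$ consists of elements $a_{s,t}$, $b_{s,t}$ and $\gamma_s$, for $1\leq s\leq k$ and $1\leq t\leq h$, such that
\begin{enumerate}
\item each $\gamma_s$ commutes with all the $a_{s',t'}$ and $b_{s',t'}$;
\item $[b_{s,t},a_{s,t}]=\gamma_s$, and $[b_{s,t},a_{s',t'}]=1$ if $(s,t)\neq(s',t')$.
\end{enumerate}
The elements $\gamma_s$ need not be distinct. Notice that they commute with each other.
\end{defi}

\begin{lemma}
\label{lemma-heisenberg}
Suppose that $G$ has a Heisenberg configuration of type $(k,h)$, and let $M$ be a $G$-module of size $d$ with $d^2<h^k$. Then
\begin{align*}
(\gamma_1-1)(\gamma_2-1)\cdots(\gamma_k-1)=0
\end{align*}
in $\End_D(M)$.
\end{lemma}

\begin{proof}
The module $M$ is a direct sum of at most $d$ cyclic modules, and the module of homomorphisms between two cyclic $D$-modules is cyclic. Hence there is a surjection $D^{d^2}\to\End_D(M)$.

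For each function $\tau:\{1,\dots,k\}\to\{1,\dots,h\}$, consider the invertible operator
\begin{align*}
A_\tau=a_{1,\tau(1)}\,a_{2,\tau(2)}\cdots a_{k,\tau(k)}.
\end{align*}
There are $h^k>d^2$ such functions, so any lifts of the $A_\tau$ to $D^{d^2}$ satisfy a nontrivial linear relation. In this free module we may divide the relation by the greatest common divisor of its coefficients. We obtain $\sum_\tau\lambda_\tau A_\tau=0$, where the $\lambda_\tau\in D$ generate the unit ideal.

Define $\partial_{s,t}(X)=b_{s,t}Xb_{s,t}^{-1}-X$ for $X\in\End_D(M)$. This map is $D$-linear and commutes with left multiplication by each $\gamma_{s'}$. The relations of the configuration give
\begin{align*}
\partial_{s,t}(A_\tau)=
\begin{cases}
(\gamma_s-1)A_\tau & \text{if }\tau(s)=t,\\
0 & \text{otherwise.}
\end{cases}
\end{align*}
Fix $\tau$ and apply $\partial_{1,\tau(1)}\cdots\partial_{k,\tau(k)}$ to the relation. Only the term indexed by $\tau$ survives, so
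\begin{align*}
\lambda_\tau(\gamma_1-1)\cdots(\gamma_k-1)A_\tau=0.
\end{align*}
Since $A_\tau$ is invertible, every $\lambda_\tau$ annihilates $(\gamma_1-1)\cdots(\gamma_k-1)$. These coefficients generate the unit ideal, so the product is zero.
\end{proof}

\subsection{Powers of unipotent elements}

\begin{lemma}
\label{lemma-binomial}
Let $E$ be a ring, and let $g\in E^\times$ have $p$-power order and satisfy $(g-1)^k=0$. Then,
\begin{enumerate}
\item $g-1$ is annihilated by a power of $p$;
\item in $E\otimes\Zp$ we have $g^y=\sum_{i=0}^{k-1}\binom{y}{i}(g-1)^i$ for all $y\in\Zp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g^{p^a}=1$. Expanding in powers of $g-1$ gives $p^a(g-1)\in(g-1)^2\ZZ[g]$. Iterating, we get $p^{a(k-1)}(g-1)\in(g-1)^k\ZZ[g]=0$.

The formula in the second part holds for non-negative integers $y$, and these are $p$-adically dense in $\Zp$. Each $\binom{y}{i}$ is a continuous function $\Zp\to\Zp$. By the first part, both sides are locally constant in $y$, so they agree everywhere.
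\end{proof}

In characteristic zero, a polynomial in $m$ that is also a Laurent polynomial in $u^m$ is constant, unless $u$ is a root of unity. We will need the following integral version.

\begin{lemma}
\label{lemma-order}
Let $k\geq2$, and put $\kappa=k-1$, $\ell=\lfloor\log_p4k\rfloor$ and $u=1-p^4$. Let $\Lambda$ be a $\Zp$-algebra and let $z\in\Lambda$ satisfy $(z-1)^k=0$. Suppose that there are $C_j\in\Lambda$ such that
\begin{align}
\label{eq-laurent}
p^{22\kappa}z^m=\sum_{j=-4\kappa}^{2\kappa}C_j\,u^{jm}
\end{align}
for all integers $m\geq0$. Then $z^{p^{a}}=1$, where $a=k(56+\ell)-56$.
\end{lemma}

\begin{proof}
Let $J$ be the set of nonzero integers in $[-4\kappa,2\kappa]$, and let
\begin{align*}
Q(X)=\prod_{j\in J}(X-u^j)\in\Zp[X].
\end{align*}
The polynomial $(X-1)Q(X)$ vanishes at every $u^j$ that occurs in \eqref{eq-laurent}. Multiply \eqref{eq-laurent} by the coefficient of $X^m$ in this polynomial and sum over $m$. This gives
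\begin{align}
\label{eq-annihilator}
p^{22\kappa}(z-1)Q(z)=0.
\end{align}

We now invert $Q(z)$ up to a power of $p$. For $j\in J$, put $w_j=u^j-1$. Then $\nu(w_j)=4+\nu(j)\leq4+\ell$, also when $p=2$. Since $\nu(i!)\leq i$, we have
\begin{align*}
\nu(Q(1))=24\kappa+\nu((4\kappa)!)+\nu((2\kappa)!)\leq30\kappa.
\end{align*}
In $\QQ[Y]$ we can write $Q(1+Y)=Q(1)\prod_{j\in J}(1-Y/w_j)$. Let $R(Y)$ be the sum of the terms of degree less than $\kappa$ in the power series $\prod_{j\in J}(1-Y/w_j)^{-1}$. Its coefficient of $Y^i$ has valuation at least $-i(4+\ell)$, so $\widetilde R=p^{\kappa(4+\ell)}R$ lies in $\Zp[Y]$. By construction,
\begin{align*}
\widetilde R(Y)\,Q(1+Y)\equiv p^{\kappa(4+\ell)}Q(1)\pmod{Y^\kappa\Zp[Y]}.
\end{align*}
Multiply \eqref{eq-annihilator} by $\widetilde R(z-1)$ and use that $(z-1)^{\kappa+1}=0$. We obtain
\begin{align*}
p^b(z-1)=0,\qquad\text{where } b=22\kappa+30\kappa+\kappa(4+\ell)=\kappa(56+\ell).
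\end{align*}

Finally, $a=b+\ell$. For $1\leq i\leq\kappa$ we have $\nu\binom{p^a}{i}\geq a-\nu(i)\geq b$. Hence every term of $z^{p^a}-1=\sum_{i=1}^{\kappa}\binom{p^a}{i}(z-1)^i$ vanishes.
\end{proof}

\section{Finite Toeplitz groups}
\label{section-toeplitz}

In this section we fix integers $N\geq5$ and $r\geq2$, and we write $B=\ZZ/p^N$.

\subsection{The Toeplitz algebra}

\begin{defi}
Consider the free $B$-module with basis $e_0,e_1,e_2,\dots$. Define operators $S$ and $T$ on it by
\begin{align*}
Se_i=e_{i+1},\qquad Te_{i+1}=e_i,\qquad Te_0=0.
\end{align*}
Then $TS=1$ and $ST=1-P$, where $P$ is the coordinate projection onto $Be_0$. The \emph{Toeplitz algebra} $\TT$ is the $B$-algebra generated by $S$ and $T$.
\end{defi}

\begin{rem}
\label{rem-basis}
The operators $S^aT^b$, for $a,b\geq0$, form a basis of $\TT$. They span because $TS=1$. Given a nontrivial linear combination of them, let $b$ be the least exponent of $T$ that occurs. Then the combination does not vanish on $e_b$, which proves independence.

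It follows that $S^aT^b\mapsto x^{a-b}$ defines a ring homomorphism $\sigma:\TT\to B[x,x^{-1}]$, the \emph{symbol}. Its kernel $\KK$ is spanned by the matrix units
\begin{align*}
S^aPT^b=S^aT^b-S^{a+1}T^{b+1}.
\end{align*}
That is, $\KK$ is the ideal of matrices with finitely many nonzero entries.
\end{rem}

The algebra $\TT$ is infinite. We obtain a finite ring by attaching a factor of $p$ to each shift.

\begin{defi}
Let $\mm\subset\TT$ be the non-unital subring generated by $p$, $pS$ and $pT$. As an abelian group, it is generated by $p$ and by the elements $p^{a+b}S^aT^b$ with $0<a+b<N$. In particular, $\mm$ is finite and $\mm^N=0$.
\end{defi}

\subsection{The central extension}

\begin{construction}[The groups $G(p,N,r)$]
\label{construction-group}
Since $\mm$ is a finite nilpotent ring, $\Gamma=1+\Mat_r(\mm)$ is a finite $p$-group. Let
\begin{align*}
\Gamma_0=\Gamma\cap(1+\Mat_r(\KK))
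\end{align*}
be the kernel of the symbol on $\Gamma$. By Lemma~\ref{lemma-det}, there is a determinant homomorphism $\det:\Gamma_0\to1+pB$ that is invariant under conjugation by $\Gamma$. Its kernel is therefore normal in $\Gamma$, and we define
\begin{align*}
G(p,N,r)=\Gamma/\ker(\det).
\end{align*}
The image $Z$ of $\Gamma_0$ in $G(p,N,r)$ is central, and $\det$ embeds it in $1+pB$. We use the same notation for an element of $\Gamma$ and for its image in $G(p,N,r)$.
\end{construction}

\begin{prop}
\label{prop-size}
Let $G=G(p,N,r)$. Then,
\begin{enumerate}
\item $|G|\leq p^{2r^2N^2}$;
\item $G$ has nilpotency class less than $N$;
\item $G$ is a quotient of a $p$-subgroup of $\GL_{2rN}(\ZZ/p^N)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\sigma(\mm)=pB\oplus\bigoplus_{0<|j|<N}p^{|j|}Bx^j$, which has order $p^{N^2-1}$. Hence $|G/Z|=p^{r^2(N^2-1)}$. The first part follows since $|Z|\leq p^{N-1}$.

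The $i$th term of the lower central series of $\Gamma$ lies in $1+\Mat_r(\mm^i)$, which proves the second part.

For the last part, let $S'$ and $T'$ act on the free module with basis $e_0,\dots,e_{2N-1}$ by the same formulas as $S$ and $T$, except that $S'e_{2N-1}=0$. Let $\mm'\subset\Mat_{2N}(B)$ be the non-unital subring generated by $p$, $pS'$ and $pT'$. We claim that sending these generators to $p$, $pS$ and $pT$ defines a surjection $\mm'\to\mm$.

Let $f$ be a noncommutative integer polynomial without constant term such that $f(p,pS',pT')=0$. Monomials of length at least $N$ vanish in both rings, and shorter monomials act in the same way on $e_0,\dots,e_{N-1}$. Thus $f(p,pS,pT)$ vanishes on these vectors. It is a combination of operators $S^aT^b$ with $b<N$, so it is zero by the argument of Remark~\ref{rem-basis}. This proves the claim. The $p$-group $1+\Mat_r(\mm')\leq\GL_{2rN}(B)$ now surjects onto $\Gamma$, and hence onto $G$.
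\end{proof}

\subsection{Two expressions for the central elements}

From now on we write $q=p^2$ and $u=1-q^2$.

\begin{defi}
For $v\in1+q^2\Zp$, let $z(v)\in Z$ be the class of
\begin{align*}
\diag(1+(v-1)P,\,1,\dots,1).
\end{align*}
This matrix lies in $\Gamma_0$ because $p^2P=p^2-(pS)(pT)\in\mm$. Its class is the unique element of $Z$ whose determinant is the image of $v$ in $B$.

We put $z=z(u)$. Then $z^m=z(u^m)$, and $z$ has order $p^{N-4}$.
\end{defi}

We write $E_{ij}$ for the $r\times r$ matrix units.

\begin{lemma}
\label{lemma-commutator}
For every $1\leq i\leq r$, we have $[1+qSE_{ii},\,1+qTE_{ii}]=z$ in $G(p,N,r)$.
\end{lemma}

\begin{proof}
We compute in the $i$th diagonal entry. Let $U=(1+qT)(1+qS)$. Since $TS=1$ and $ST=1-P$, we have $(1+qS)(1+qT)=U-q^2P$. Hence
\begin{align*}
[1+qS,1+qT]=(U-q^2P)U^{-1}=1-q^2PU^{-1}.
\end{align*}
This lies in $1+\KK$ and differs from the identity only in the row indexed by $e_0$. Its determinant is therefore $1-q^2\eta$, where $\eta$ is the coefficient of $e_0$ in $U^{-1}e_0$. Now
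\begin{align*}
U^{-1}e_0=(1+qS)^{-1}(1+qT)^{-1}e_0=e_0-qe_1+q^2e_2-\cdots,
\end{align*}
so $\eta=1$. The commutator is thus the element of $Z$ with determinant $u$.
\end{proof}

For $i\neq j$ and $\alpha\in\mm$, let $x_{ij}(\alpha)=1+\alpha E_{ij}$. These elementary matrices satisfy $x_{ij}(\alpha)^y=x_{ij}(y\alpha)$ for $y\in\Zp$, as well as the usual relations
\begin{equation}
\label{eq-steinberg}
\begin{aligned}
{}[x_{il}(\alpha),x_{lj}(\beta)]&=x_{ij}(\alpha\beta) &&\text{if $i,j,l$ are distinct,}\\
[x_{ij}(\alpha),x_{i'j'}(\beta)]&=1 &&\text{if $j\neq i'$ and $i\neq j'$.}
\end{aligned}
\end{equation}
We will use the four elements
\begin{align*}
f_0=x_{12}(q),\qquad g_0=x_{21}(q),\qquad f_1=x_{12}(qS),\qquad g_1=x_{21}(qT).
\end{align*}

\begin{lemma}
\label{lemma-word}
Let $\theta\in\Zp$ and $v=1+q^2\theta$. Then
\begin{align*}
z(v)=g_0^{-\theta/v}\,f_0\,g_0^{\theta}\,f_0^{-1/v}\,f_1^{1/v}\,g_1^{-\theta}\,f_1^{-1}\,g_1^{\theta/v}.
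\end{align*}
\end{lemma}

\begin{proof}
All the matrices involved agree with the identity outside the top left $2\times2$ block, so we only write that block. Suppose that $\alpha,\beta\in\mm$ satisfy $1+\beta\alpha=v$, and put $A=1+\alpha\beta$. Then $\beta A=v\beta$ and $A\alpha=v\alpha$. It follows that
\begin{align*}
x_{21}(-v^{-1}\beta)\,x_{12}(\alpha)\,x_{21}(\beta)\,x_{12}(-v^{-1}\alpha)
&=\begin{pmatrix}1&0\\-v^{-1}\beta&1\end{pmatrix}
\begin{pmatrix}A&\alpha\\ \beta&1\end{pmatrix}
\begin{pmatrix}1&-v^{-1}\alpha\\0&1\end{pmatrix}\\
&=\begin{pmatrix}A&0\\0&v^{-1}\end{pmatrix}.
\end{align*}
This applies to $(\alpha,\beta)=(q,\theta q)$. It also applies to $(\alpha,\beta)=(qS,\theta qT)$, because $TS=1$. We obtain
\begin{align*}
g_0^{-\theta/v}f_0\,g_0^{\theta}f_0^{-1/v}&=\diag(v,\,v^{-1}),\\
g_1^{-\theta/v}f_1\,g_1^{\theta}f_1^{-1/v}&=\diag(v(1-P)+P,\,v^{-1}).
\end{align*}
The first matrix times the inverse of the second is $\diag((1-P)+vP,\,1)$, which represents $z(v)$.
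\end{proof}

\section{Bounds for the linear degree}
\label{section-bounds}

\subsection{The action of the centre on small modules}

We can now combine the two previous sections.

\begin{theorem}
\label{theorem-small}
Let $k\geq2$ and $h\geq1$, and put
\begin{align*}
r=kh+2,\qquad N=k\big(56+\lfloor\log_p4k\rfloor\big).
\end{align*}
Then the nontrivial element $z^{p^{N-5}}$ of $G=G(p,N,r)$ acts trivially on every $G$-module of size less than $h^{k/2}$. In particular, $\delta(G)\geq h^{k/2}$.
\end{theorem}

\begin{proof}
Let $M$ be such a module, over the principal ideal domain $D$, and let $E=\End_D(M)$. We first claim that
\begin{align}
\label{eq-unipotent}
(g-1)^k=0\text{ in }E\qquad\text{for each } g\in\{z,f_0,g_0,f_1,g_1\}.
\end{align}
By Lemma~\ref{lemma-heisenberg}, it is enough to find a Heisenberg configuration of type $(k,h)$ in which every $\gamma_s$ equals $g$. Choose a bijection
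\begin{align*}
\iota:\{1,\dots,k\}\times\{1,\dots,h\}\to\{3,\dots,r\}.
\end{align*}

For $g=z$, take $b_{s,t}=1+qSE_{ll}$ and $a_{s,t}=1+qTE_{ll}$, where $l=\iota(s,t)$. Elements supported at different diagonal positions commute, and $z$ is central. By Lemma~\ref{lemma-commutator}, this is a Heisenberg configuration.

Each of the other four elements has the form $g=x_{ij}(p\alpha)$, where $\{i,j\}=\{1,2\}$ and $\alpha\in\{p,pS,pT\}\subset\mm$. Here we take $b_{s,t}=x_{il}(p)$ and $a_{s,t}=x_{lj}(\alpha)$, where $l=\iota(s,t)$. The required relations all follow from \eqref{eq-steinberg}. This proves \eqref{eq-unipotent}.

We now work in $\Lambda=E\otimes\Zp$, and we write $\kappa=k-1$. By Lemma~\ref{lemma-binomial}, each factor $g^y$ of the word in Lemma~\ref{lemma-word} acts as $\sum_{i\leq\kappa}\binom yi(g-1)^i$. Two of the eight exponents are constant. The other six are
\begin{align*}
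\pm\theta=\pm\frac{v-1}{p^4},\qquad \pm\frac{\theta}{v}=\pm\frac{1-v^{-1}}{p^4},\qquad\pm v^{-1}.
\end{align*}
For the first pair, $\kappa!\,p^{4\kappa}g^y$ is a polynomial in $v$ of degree at most $\kappa$, with coefficients in $\Lambda$ that do not depend on $v$. For the second pair, $\kappa!\,p^{4\kappa}g^y$ is such a polynomial in $v^{-1}$. For the third pair, $\kappa!\,g^y$ is such a polynomial in $v^{-1}$.

The product of these six scalars has valuation $6\nu(\kappa!)+16\kappa\leq22\kappa$. Multiplying out the word, we find $C_j\in\Lambda$ such that
\begin{align*}
p^{22\kappa}z(v)=\sum_{j=-4\kappa}^{2\kappa}C_jv^j\qquad\text{for all }v\in1+q^2\Zp.
\end{align*}
Taking $v=u^m$ gives \eqref{eq-laurent}. By Lemma~\ref{lemma-order}, we have $z^{p^{N-56}}=1$ in $\Lambda$, and hence $z^{p^{N-5}}=1$ in $\Lambda$.

This means that $z^{p^{N-5}}-1\in E$ is annihilated by an integer prime to $p$. It is a multiple of $z-1$, so by Lemma~\ref{lemma-binomial} it is also annihilated by a power of $p$. It is therefore zero in $E$. On the other hand, $z$ has order $p^{N-4}$ in $G$, so $M$ is not faithful.
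\end{proof}

\begin{rem}
The element $z^{p^{N-5}}$ does not depend on the module. Hence no family of modules of size less than $h^{k/2}$ is jointly faithful. For example, $G$ does not embed in any product of groups $\GL_d(F)$ with $d<h^{k/2}$, whatever the number of factors and the fields $F$.
\end{rem}

\subsection{Groups of given order and quotients of matrix groups}

Notice that $\delta(H)\leq\delta(G)$ whenever $H\leq G$. We can therefore raise the order of a $p$-group to any larger power of $p$, without lowering its linear degree, by taking a product with an elementary abelian group. For a nontrivial group this does not change the class.

\begin{proof}[Proof of Theorems~\ref{theorem-main} and~\ref{theorem-quotient}]
Let $G_k$ be the group of Theorem~\ref{theorem-small} with $h=4$, so that $\delta(G_k)\geq2^k$. For every prime $p$ we have $r\leq5k$ and $N\leq k(58+\log_2k)$. By Proposition~\ref{prop-size},
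\begin{align*}
\log_p|G_k|\leq50\,k^4(58+\log_2k)^2.
\end{align*}
Take $k=\lfloor\varepsilon' n^{1/4}/\sqrt{\log n}\rfloor$, where $\varepsilon'>0$ is a small absolute constant. For all $n$ larger than an absolute constant, we have $k\geq2$ and $|G_k|\leq p^n$. Raising the order to $p^n$ proves Theorem~\ref{theorem-main}.

By the same proposition, $G_k$ is a quotient of a $p$-subgroup of $\GL_{2rN}(\ZZ/p^N)$, and
\begin{align*}
N\leq2rN\leq10\,k^2(58+\log_2k).
\end{align*}
Take $k=\lfloor\varepsilon'\sqrt{m/\log m}\rfloor$, again with $\varepsilon'$ small. For all large $m$ we have $k\geq2$ and $2rN\leq m$, so that $\GL_{2rN}(\ZZ/p^N)$ embeds in $\GL_m(\ZZ/p^N)$. This proves Theorem~\ref{theorem-quotient}.
\end{proof}

\subsection{Groups of given class}

Let $I$ be the augmentation ideal of the group ring $\ZZ G$. Recall that the $i$th \emph{dimension subgroup} of $G$ is $D_i(G)=G\cap(1+I^i)$. It contains the $i$th term of the lower central series.

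\begin{theorem}[Sjogren, \cite{sjogren}]
\label{theorem-sjogren}
For every group $G$ and every $i\geq3$, the quotient of $D_i(G)$ by the $i$th term of the lower central series has finite exponent, and this exponent is divisible only by primes that are at most $i-2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem-class}]
The upper bound is the classical construction. Let $G$ have order $p^n$ and class at most $c<p$. By Theorem~\ref{theorem-sjogren} we have $D_{c+1}(G)=1$, so $G$ acts faithfully on $\ZZ G/I^{c+1}$. Choose generators $y_1,\dots,y_n$ of $G$. The products of at most $c$ of the elements $y_i-1$ generate $\ZZ G/I^{c+1}$ as an abelian group. Hence
\begin{align*}
\delta(G)\leq1+n+\dots+n^c\leq2n^c.
\end{align*}

For the lower bound, apply Theorem~\ref{theorem-small} with $k=\lfloor c/56\rfloor\geq2$ and $h=\lceil n^{1/4}\rceil$. Since $4k<p$, we have $N=56k\leq c$, so the group $G=G(p,N,r)$ has class less than $c$. Using $r\leq2kh$, $h\leq2n^{1/4}$ and $c^4\leq\sqrt n$, we get
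\begin{align*}
\log_p|G|\leq2r^2N^2\leq\frac{8h^2c^4}{56^2}\leq n.
\end{align*}
Finally, $c<56(k+1)\leq84k$, and so
\begin{align*}
\delta(G)\geq h^{k/2}\geq n^{k/8}\geq n^{c/700}.
\end{align*}
Raising the order to $p^n$ completes the proof.
\end{proof}

\appendix

\section{Determinants of finite perturbations of the identity}

In Construction~\ref{construction-group} we used determinants of infinite matrices. The facts we need are well known, and we include the argument over $B=\ZZ/p^N$.

\begin{defi}
We regard elements of $\Mat_r(\TT)$ as matrices over $B$ with rows and columns indexed by $\{1,\dots,r\}\times\ZZ_{\geq0}$. An element $F\in\Mat_r(\KK)$ is supported in $\Sigma\times\Sigma$ for some finite set of indices $\Sigma$. We define $\det(1+F)$ to be the determinant of the $\Sigma\times\Sigma$ block of $1+F$. It does not change when $\Sigma$ is enlarged.
\end{defi}

\begin{lemma}
\label{lemma-det}
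The function $\det$ is multiplicative on $1+\Mat_r(\KK)$ and is invariant under conjugation by $\GL_r(\TT)$. If all the entries of $F$ lie in $pB$, then $\det(1+F)\in1+pB$.
\end{lemma}

\begin{proof}
Multiplicativity and the last statement can be checked on a sufficiently large finite block. For the same reason, $\det(1+XY)=\det(1+YX)$ for all $X,Y\in\Mat_r(\KK)$.

Let $g\in\GL_r(\TT)$ and $F\in\Mat_r(\KK)$. Choose a finite coordinate projection $\pi$ with $\pi F=F=F\pi$. Since $\KK$ is an ideal, both $X=gF$ and $Y=\pi g^{-1}$ lie in $\Mat_r(\KK)$. We have $XY=gFg^{-1}$ and $YX=F$, so $\det(1+gFg^{-1})=\det(1+F)$.
\end{proof}

\end{document}
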